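\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Fact}[thm]{Fact}
\newtheorem{Proposition}[thm]{Proposition}
\newtheorem{Corollary}[thm]{Corollary}
\newtheorem{Definition}[thm]{Definition}
\newtheorem{Question}{Question}
\newtheorem*{Theorem*}{Theorem}
\newtheorem*{Claim*}{Claim}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\NS}{\mathrm{NS}_{\omega_1}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\res}{\upharpoonright}

\title{NS densely saturated and $\Delta_1$-definable under $\GCH$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a forcing extension of $M_1$ in which $\GCH$ holds, $\NS$ is $\Delta_1$-definable with parameter $\omega_1$, and every stationary subset of $\omega_1$ has a stationary subset on which $\NS$ is $\aleph_2$-saturated. The same model has a good $\Sigma_1(\omega_1)$ wellorder of $P(\omega_1)$ and a $\Delta^1_3$ wellorder of the reals. The construction works over any universe with a Woodin cardinal if a $\diamondsuit$-sequence is allowed as a parameter. Whether $\CH$ is consistent with the full saturation of $\NS$ remains open. We show that this problem is essentially equivalent to a question of Woodin about generic iterations.
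\end{abstract}

\section{Introduction}

The nonstationary ideal $\NS$ is \emph{saturated} if every antichain of $P(\omega_1)/\NS$ has size at most $\aleph_1$. Shelah forced this from one Woodin cardinal \cite{Sh,Schindler}, and by Jensen and Steel \cite{JS} nothing less will do. All known models of saturation violate the continuum hypothesis. Woodin \cite[Theorem 3.17]{W} proved that they must, if there is a measurable cardinal. Without that assumption the matter is a long-standing problem, listed for instance as Problem 2 in \cite{GS}.

Hoffelner \cite{Ho} showed that saturation is compatible with a $\Delta_1$ definition of $\NS$, with $\omega_1$ as the only parameter. His coding adds $\aleph_2$ reals, over and above whatever the saturation forcing adds. We ask how much saturation is compatible with such a definition if no reals are added at all.

Following Gitik and Shelah \cite{GS}, call $\NS$ \emph{densely saturated} if every stationary $S\subset\omega_1$ has a stationary subset $S'$ such that $\NS\res S'$ is saturated. Then $P(\omega_1)/\NS$ is $\aleph_2$-c.c.\ below a dense set of conditions. So $\NS$ is presaturated, and each of its generic ultrapowers is the generic ultrapower of a normal saturated ideal. Our main result is the following. Here $M_1$ is the canonical inner model with one Woodin cardinal, and a wellorder of $P(\omega_1)$ is \emph{good $\Sigma_1(p)$} if the set of its proper initial segments is $\Sigma_1$-definable over $H(\omega_2)$ from $p$.

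\begin{Theorem*}
Suppose that $M_1$ exists. Then $M_1$ has a stationary set preserving forcing extension, with no new $\omega$-sequences of ordinals, in which
\begin{enumerate}
\item $\GCH$ holds,
\item $\NS$ is densely saturated,
\item $\NS$ is $\Delta_1$-definable over $H(\omega_2)$ with parameter $\omega_1$,
\item $P(\omega_1)$ has a good $\Sigma_1(\omega_1)$ wellorder, and the reals have a $\Delta^1_3$ wellorder.
\end{enumerate}
\end{Theorem*}

Inner model theory is used only to eliminate a parameter. The underlying result holds over any ground model, and gives full saturation outside a prescribed stationary set.

\begin{Theorem*}
Suppose that there is a Woodin cardinal, $R\subset\omega_1$ is stationary, and $\vec a$ is a $\diamondsuit(R)$-sequence. Then there is a semiproper forcing which adds no $\omega$-sequences of ordinals and forces the following: $\CH$ holds, $\NS$ is densely saturated, $\NS\res(\omega_1\setminus R)$ is saturated, $\NS$ is $\Delta_1(\omega_1,\vec a)$-definable, and $P(\omega_1)$ has a good $\Sigma_1(\omega_1,\vec a)$ wellorder.
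\end{Theorem*}

These theorems do not solve the problem of $\CH$ and full saturation, and $\NS$ is not saturated in our models. By Woodin's theorem, the second theorem would be false with ``saturated'' in place of ``densely saturated'', because it applies in the presence of measurable cardinals. Our only contribution to the full problem is Proposition~\ref{selfabs}.

The study of $\Delta_1$ definitions of $\NS$ began with the canary trees of Mekler and Shelah \cite{MS,HR}. Friedman and Wu \cite{FW} combined such a definition, using a parameter from $H(\omega_2)$, with precipitousness. A model in which $\NS$ is $\Delta_1$ and one restriction of it is saturated appears in \cite{Ho2}, and full saturation was reached in \cite{Ho}. Martin's Axiom was added in \cite{HLSW1}, where it is also shown that $\mathsf{BMM}$ together with a Woodin cardinal rules out a $\Delta_1$ definition. If $\NS$ is $\omega_1$-dense then it is $\Delta_1$, but $\CH$ fails by a theorem of Shelah; see \cite{Lietz}. The paper \cite{Ho} ends by asking for a projective wellorder alongside saturation and $\Delta_1$-definability. Under dense saturation we get one of the least possible complexity, since a precipitous ideal gives sharps for all reals and thereby excludes a $\Sigma^1_2$ wellorder.

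Several ingredients are borrowed. The sealing argument is Shelah's, and we follow Schindler's account \cite{Schindler}. The idea of avoiding new reals by leaving a stationary set untouched is also Shelah's \cite{Sh}; it gives $\CH$ with one saturated restriction of $\NS$. Woodin obtained $\CH$ with $\omega_1$-dense restrictions from much stronger hypotheses (see \cite{F,W}), and we claim no priority for the bare conjunction of $\CH$ and dense saturation. Certifying stationarity by order types of countable subsets of a measurable cardinal is due to Hoffelner, Larson, Schindler and Wu \cite{HLSW2}. It goes back to Woodin's principle $\psi_{AC}$, and in \cite{HLSW2} it uses a generic parameter.

What is new is that a single pattern of order types does three jobs. It picks, inside each stationary set, a subset to be saturated. It is the $\Sigma_1$ certificate for stationarity. And it singles out countable models which avoid all the chosen subsets, and these models show that no reals are added, although no stationary set is left untouched. The pattern can be read off a $\diamondsuit$-sequence, which is why the parameter disappears over $M_1$.

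\section{Preliminaries}

Throughout, $\theta$ is a sufficiently large regular cardinal, and a \emph{model} is a countable $Y\prec H(\theta)$. We put $\xi_Y=Y\cap\omega_1$. We write $Y\sqsubseteq Y^*$ if $Y\subset Y^*$ and $\xi_Y=\xi_{Y^*}$.

Let $\mathbb P\in Y$ be a forcing. A filter $g\subset\mathbb P\cap Y$ is \emph{$Y$-generic} if it meets every dense subset of $\mathbb P$ which belongs to $Y$. A lower bound of such a filter decides every name in $Y$ for an ordinal, and forces $Y[\dot G]\cap V=Y$.

A \emph{filtration} of a set $Z$ is a continuous $\subset$-increasing sequence $(x_\xi:\xi<\omega_1)$ of countable sets with union $Z$. Two filtrations of $Z$ agree on a club. If a filtration belongs to a model $Y$, then $x_{\xi_Y}=Y\cap Z$.

\subsection{Shooting chains}

All our iterands are lottery sums of forcings of one kind. Let $\omega_1\subset Z$ and let $E\subset[Z]^\omega$ be stationary. The forcing $\Q(E)$ consists of the continuous $\subset$-increasing sequences $(x_\xi:\xi\le\zeta)$ of elements of $E$, with $\zeta<\omega_1$, ordered by end-extension. The following is standard.

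\begin{Lemma}\label{chains}
\begin{enumerate}
\item If $Y$ is a model containing $E$ and $Z$, and $Y\cap Z\in E$, then every $Y$-generic filter on $\Q(E)$ has a lower bound.
\item $\Q(E)$ adds no $\omega$-sequences of ordinals, and it adds a filtration of $Z$ by elements of $E$.
\item Let $E\subset[Z]^\omega$ be any set such that for club many models $Y$ there is a model $Y^*\sqsupseteq Y$ with $Y^*\cap Z\in E$. Then $E$ is stationary and $\Q(E)$ is semiproper.
\end{enumerate}
\end{Lemma}

\begin{proof}
The union of a $Y$-generic filter is a continuous sequence of countable limit length. As $E$ is cofinal, the union of its entries is $Y\cap Z$. Appending $Y\cap Z$ gives a lower bound, which proves (1).

Since $E$ is stationary, (1) shows that no $\omega$-sequences are added. The entries of the generic sequence cover $Z$, which remains uncountable, so the sequence has length $\omega_1$. This proves (2).

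In (3), the set $Y^*\cap Z$ belongs to every club of $[Z]^\omega$ which lies in $Y$, so $E$ is stationary. Given a condition $p\in Y$, a lower bound of a $Y^*$-generic filter containing $p$ is semigeneric for $Y$.
\end{proof}

\subsection{A universal subset of $\omega_1$}

\begin{Definition}
Let $R\subset\omega_1$. A set $T\subset\omega_1$ is \emph{universal on $R$} if the following holds. For every ordinal $\lambda>\omega_1$, every $c\subset[\omega_1,\lambda)$, every sufficiently large regular $\theta$ and every $z\in H(\theta)$, there is a model $Y$ with $z\in Y$ and $\xi_Y\in R$ such that
\[
\otp(Y\cap\gamma)\in T\iff\gamma\in c\qquad\text{for all }\gamma\in Y\cap[\omega_1,\lambda).
\]
\end{Definition}

Taking $\gamma=\omega_1$, we see that a universal set is stationary and co-stationary.

\begin{Lemma}\label{universal}
Let $\vec a=(a_\xi:\xi\in R)$ be a $\diamondsuit(R)$-sequence. Then there is a set $T$ which is universal on $R$ and is $\Delta_1$-definable from $\omega_1$ and $\vec a$ by an absolute definition.
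\end{Lemma}

\begin{proof}
Using G\"odel pairing, regard a set $a$ of ordinals as a code for the pair $(w,b)$, where
\[
w=\{(\alpha,\beta):\langle0,\langle\alpha,\beta\rangle\rangle\in a\},\qquad b=\{\alpha:\langle1,\alpha\rangle\in a\}.
\]
Suppose that $\xi\in R$ and that $a_\xi$ codes a pair $(w,b)$ with $w$ a wellorder of $\xi$. Let $\rho_\xi$ be the order type of $w$, and let $b_\xi\subset\rho_\xi$ be the image of $b$ under the order isomorphism. For all other $\xi<\omega_1$ put $\rho_\xi=0$ and $b_\xi=\emptyset$.

The set $C=\{\xi:\forall\eta<\xi\ (\rho_\eta\le\xi)\}$ is club, and the intervals $[\xi,\rho_\xi)$ for $\xi\in C$ are pairwise disjoint. Define
\[
T=\bigcup_{\xi\in C}(b_\xi\setminus\xi).
\]
Then $T\cap[\xi,\rho_\xi)=b_\xi\setminus\xi$ for every $\xi\in C$.

Let $\lambda,c,\theta,z$ be given. Choose $N\prec H(\theta)$ of size $\aleph_1$ with $\omega_1\cup\{z\}\subset N$, a filtration $(Y_\xi:\xi<\omega_1)$ of $N$ by models containing $z$, and a bijection $e:\omega_1\to N\cap\lambda$. Let $a$ code the pair
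\[
\big(\{(\alpha,\beta):e(\alpha)<e(\beta)\},\ e^{-1}[c]\big).
\]
Club many $\xi\in C$ are closed under pairing and satisfy $Y_\xi\cap\omega_1=\xi$ and $e[\xi]=Y_\xi\cap\lambda$. Pick one of them with $\xi\in R$ and $a_\xi=a\cap\xi$, and let $Y=Y_\xi$. Then
\[
\rho_\xi=\otp(Y\cap\lambda)\quad\text{and}\quad b_\xi=\{\otp(Y\cap\gamma):\gamma\in Y\cap c\}.
\]
For $\gamma\in Y\cap[\omega_1,\lambda)$ we have $\otp(Y\cap\gamma)\in[\xi,\rho_\xi)$, so $Y$ is as required.
\end{proof}

\subsection{Coding stationary sets by ordinals}

Fix a stationary, co-stationary set $T\subset\omega_1$. If $\omega_1\le\gamma<\omega_2$ and $(x_\xi:\xi<\omega_1)$ is a filtration of $\gamma$, let
\[
T_\gamma=\{\xi<\omega_1:\otp(x_\xi)\in T\}.
\]
Modulo $\NS$, this set does not depend on the filtration. We need the usual end-extension property of measurable cardinals, in the form used in \cite{HLSW2}.

\begin{Lemma}\label{endext}
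Let $\gamma$ be measurable, let $Y$ be a model with $\gamma\in Y$, and let $T'\subset\omega_1$ be stationary. Then there is a model $Y^*\sqsupseteq Y$ with $\otp(Y^*\cap\gamma)\in T'$.
\end{Lemma}

\begin{proof}
Let $\mathcal U\in Y$ be a normal measure on $\gamma$. Suppose that $X\supset Y$ is a model and $\eta\in\bigcap(\mathcal U\cap X)$. Then
\[
X'=\{f(\eta):f\in X\text{ is a function on }\gamma\}
\]
is a model with $X\sqsubseteq X'$, and by normality $X'\cap\gamma$ properly end-extends $X\cap\gamma$. Repeat this step $\omega_1$ times, starting from $Y$ and taking unions at limits. The order types of the traces on $\gamma$ form a club, and this club meets $T'$.
\end{proof}

For a stationary $S\subset\omega_1$ and a measurable $\gamma$ put
\[
E_{S,\gamma}=\{x\in[\gamma]^\omega:\otp(x)\notin T\ \text{ or }\ x\cap\omega_1\in S\}.
\]

\begin{Lemma}\label{coding}
$\Q(E_{S,\gamma})$ is semiproper. It forces that $T_\gamma\setminus S$ is nonstationary, and that $T_\gamma\cap S'$ is stationary for every stationary $S'\subset S$ of the ground model.
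\end{Lemma}

\begin{proof}
Semiproperness follows from Lemma~\ref{chains}(3) and Lemma~\ref{endext} with $T'=\omega_1\setminus T$. The generic filtration satisfies $x_\xi\cap\omega_1=\xi$ on a club, and on this club $\xi\in T_\gamma$ implies $\xi\in S$.

Now let $p$ be a condition and $\dot C$ a name for a club. Take a model $Y$ containing $p$, $\dot C$, $\gamma$ and the forcing, with $\xi_Y\in S'$. By Lemma~\ref{endext} there is $Y^*\sqsupseteq Y$ with $\otp(Y^*\cap\gamma)\in T$. Since $\xi_Y\in S$, we have $Y^*\cap\gamma\in E_{S,\gamma}$. A lower bound of a $Y^*$-generic filter containing $p$ forces $\xi_Y\in\dot C$ and $x_{\xi_Y}=Y^*\cap\gamma$. Hence it forces $\xi_Y\in\dot C\cap T_\gamma\cap S'$.
\end{proof}

\subsection{Sealing below a stationary set}

Let $U\subset\omega_1$ and $A\subset P(\omega_1)$, and let $F_A$ be the set of all functions from $A$ to $\omega_1$.

\begin{Definition}
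A countable $x\subset\omega_1\cup F_A$ is \emph{bad for $(A,U)$} if $\xi=x\cap\omega_1$ is an element of $U$, and there is no $S\in A$ such that
\[
\xi\in S\quad\text{and}\quad f(S)<\xi\text{ for all }f\in x\cap F_A.
\]
The pair $(A,U)$ is \emph{sealable} if the set of bad $x$ is nonstationary.
\end{Definition}

For $Z\supset\omega_1\cup A$, let $E_{A,U,Z}$ be the set of all $x\in[Z]^\omega$ such that $\xi=x\cap\omega_1$ is an ordinal and either $\xi\notin U$, or $\xi\in S$ for some $S\in A\cap x$.

\begin{Lemma}\label{sealing}
If $(A,U)$ is sealable, then $\Q(E_{A,U,Z})$ is semiproper. In the extension, and in every outer model of it with the same $\omega_1$, we have $|A|\le\aleph_1$, and every stationary subset of $U$ has stationary intersection with some member of $A$.
\end{Lemma}

\begin{proof}
Let $Y$ be a model containing $A,U,Z$ whose trace on $\omega_1\cup F_A$ is not bad. If $\xi_Y\notin U$, put $Y^*=Y$. Otherwise let $S\in A$ witness that the trace is not bad, and put
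\[
Y^*=\{f(S):f\in Y\text{ is a function on }A\}.
\]
This is a model containing $Y\cup\{S\}$, and $Y^*\cap\omega_1=\xi_Y$ by the choice of $S$. In both cases $Y^*\cap Z\in E_{A,U,Z}$, so Lemma~\ref{chains}(3) applies.

The generic filtration $(x_\xi:\xi<\omega_1)$ shows that $|A|\le\aleph_1$. Let $S'\subset U$ be stationary. For all but nonstationarily many $\xi\in S'$ there is $S_\xi\in A\cap x_\xi$ with $\xi\in S_\xi$. By continuity and Fodor's lemma, $S_\xi$ is constant on a stationary set.
\end{proof}

\subsection{Iterations and Woodin cardinals}

We work with increasing sequences $(\B_\alpha)$ of complete Boolean algebras, each a complete subalgebra of the later ones. For $b$ in a later algebra, $\pi_\alpha(b)$ is the least element of $\B_\alpha$ above $b$.

A \emph{thread} of limit length $\beta$ is a sequence $f$ of nonzero elements $f(\alpha)\in\B_\alpha$ with $\pi_\alpha(f(\alpha'))=f(\alpha)$ for $\alpha<\alpha'<\beta$. Threads are ordered pointwise. The sequence $(\B_\alpha)$ has \emph{revised countable support} (RCS) if for each limit $\beta$, the algebra $\B_\beta$ is the completion of the set of threads $f$ which are eventually constant or for which some $f(\alpha)$ forces $\cf(\beta)=\omega$. For such a thread, $\pi_\alpha(f)=f(\alpha)$. If $\cf(\beta)=\omega$, then all threads are included.

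We use Shelah's iteration theorem, in the form given by Donder and Fuchs \cite{Fuchs}; see also \cite{VAS}.

\begin{Fact}\label{rcs}
Let $(\B_\alpha:\alpha\le\delta)$ have RCS. Suppose that for each $\alpha<\delta$, the algebra $\B_\alpha$ forces $\B_{\alpha+1}/\dot G_\alpha$ to be semiproper, and $\B_{\alpha+1}$ forces $|\B_\alpha|\le\aleph_1$. Then for all $\alpha\le\beta\le\delta$, the algebra $\B_\alpha$ forces $\B_\beta/\dot G_\alpha$ to be semiproper.
\end{Fact}

We also use the standard characterization of Woodin cardinals \cite[\S26]{K}.

\begin{Fact}\label{woodin}
Let $\delta$ be Woodin and $\mathcal Z\subset V_\delta$. Then stationarily many $\kappa<\delta$ are \emph{$\mathcal Z$-strong} in the following sense. For every inaccessible $\lambda\in(\kappa,\delta)$ there is an elementary $j:V\to M$ with critical point $\kappa$ such that $j(\kappa)>\lambda$, $V_\lambda\subset M$, ${}^\omega M\subset M$ and $j(\mathcal Z)\cap V_\lambda=\mathcal Z\cap V_\lambda$.
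\end{Fact}

\section{Towards a proof of the theorem}

In this section we prove the version with parameters.

\begin{thm}\label{general}
Let $\delta$ be a Woodin cardinal, let $R\subset\omega_1$ be stationary, and let $\vec a$ be a $\diamondsuit(R)$-sequence. There is a semiproper $\delta$-c.c.\ forcing of size $\delta$ which adds no $\omega$-sequences of ordinals and forces the following.
\begin{enumerate}
\item $2^{\aleph_0}=\aleph_1$ and $2^{\aleph_1}=\aleph_2=\delta$.
\item $\NS$ is densely saturated, and $\NS\res(\omega_1\setminus R)$ is saturated.
\item $\NS$ is $\Delta_1(\omega_1,\vec a)$-definable over $H(\omega_2)$.
\item $P(\omega_1)$ has a good $\Sigma_1(\omega_1,\vec a)$ wellorder.
\end{enumerate}
\end{thm}

Any stationary $R$ carries a $\diamondsuit(R)$-sequence after adding a Cohen subset of $\omega_1$. Together with the L\'evy--Solovay theorem and \cite{JS}, this gives:

\begin{Corollary}
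The theory ``$\ZFC+\CH+\NS$ is densely saturated and boldface $\Delta_1$-definable'' is equiconsistent with one Woodin cardinal. It can be forced while preserving any measurable or supercompact cardinals above the Woodin cardinal.
\end{Corollary}

Here is the plan. Fix the set $T$ given by Lemma~\ref{universal}. At odd stages we pick a stationary $S$ and a fresh measurable cardinal $\gamma$, and make $T_\gamma$ a stationary subset of $S$. At even stages we seal antichains, but only below $\omega_1\setminus R$ or below one of the sets $T_\gamma$ created so far.

Consider a model $Y$ with $\xi_Y\in R$ and $\otp(Y\cap\gamma)\notin T$ for each measurable $\gamma\in Y$ that we use. Then $\xi_Y$ lies outside every set below which $Y$ sees us sealing, so no iterand puts any constraint on $Y$. Universality provides many such models, and hence no reals are added.

Universality also lets us switch on the pattern at any one unused ordinal. It follows that $T_\gamma$ is stationary for \emph{every} $\gamma\in[\omega_1,\omega_2)$. So the $\Sigma_1$ definition of stationarity does not have to recognize which ordinals were used.

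\subsection{The iteration}

We define an RCS iteration $(\B_\alpha:\alpha\le\delta)$. The algebra $\B_0$ is trivial, and $\B_{\alpha+1}$ is the completion of $\B_\alpha*\dot\Q_\alpha$. Each $\Q_\alpha$ is a lottery sum, that is, a disjoint union of forcings with a top element added. We define it in $V[G_\alpha]$.

\begin{itemize}
\item If $\alpha$ is odd, let $\gamma_\alpha$ be the least measurable cardinal of $V$ above $|\B_\alpha|$. The summands are the forcings $\Q(E_{S,\gamma_\alpha})$ for all stationary $S\subset\omega_1$. From then on, $T_{\gamma_\alpha}$ denotes the set computed from the generic filtration of $\gamma_\alpha$.
\item If $\alpha$ is even (this includes limit ordinals), let $Z_\alpha=V_\rho^{V[G_\alpha]}$, where $\rho\ge\omega_1+\omega$ is least with $\B_\alpha\in V_\rho$. One summand is the $\sigma$-closed forcing $\Q([Z_\alpha]^\omega)$, which we call the \emph{collapse}. The others are the forcings $\Q(E_{A,U,Z_\alpha})$ for all sealable pairs $(A,U)$ in which $U=\omega_1\setminus R$ or $U=T_{\gamma_\beta}$ for some odd $\beta<\alpha$.
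\end{itemize}

Let $D=\{\gamma_\alpha:\alpha<\delta\text{ is odd}\}$. This is a set in $V$. Since $\delta$ is an inaccessible limit of measurable cardinals, we can arrange that $\B_\alpha\in V_\delta$ for all $\alpha<\delta$.

Each $\Q_\alpha$ collapses $|\B_\alpha|$ to $\aleph_1$. By induction, $T$ is stationary and co-stationary in $V[G_\alpha]$. Moreover $\gamma_\alpha$ is still measurable there, because $|\B_\alpha|<\gamma_\alpha$. So $\Q_\alpha$ is semiproper by Lemmas~\ref{coding} and~\ref{sealing}, and Fact~\ref{rcs} keeps the induction going. We record the outcome.

\begin{Lemma}\label{tails}
For all $\alpha\le\beta\le\delta$, the quotient $\B_\beta/G_\alpha$ is semiproper in $V[G_\alpha]$. In particular it preserves stationary subsets of $\omega_1$.
\end{Lemma}

\subsection{No new countable sequences}

\begin{Definition}
A model $Y$ is \emph{free} if it contains $R$, $T$ and the iteration (including the names $\dot\Q_\alpha$), and satisfies
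\[
\xi_Y\in R\qquad\text{and}\qquad\otp(Y\cap\gamma)\notin T\ \text{ for all }\gamma\in Y\cap D.
\]
\end{Definition}

By universality with $\lambda=\delta$ and $c=\emptyset$, every element of $H(\theta)$ belongs to a free model.

Suppose that $\beta\in Y$ and that $g$ is a $Y$-generic filter on $\B_\beta$. For $\alpha\le\beta$ in $Y$, the set $g_\alpha=g\cap\B_\alpha=\pi_\alpha[g]$ is a $Y$-generic filter on $\B_\alpha$. We write $m_\alpha=\bigwedge g_\alpha$.

\begin{Lemma}\label{complete}
Let $\beta\le\delta$.
\begin{enumerate}
\item If $Y$ is free, $\beta\in Y$, and $g$ is a $Y$-generic filter on $\B_\beta$, then $\pi_\alpha(m_\beta)=m_\alpha$ for all $\alpha\le\beta$ in $Y$. In particular $m_\beta\ne0$, since $m_0=1$.
\item $\B_\beta$ adds no $\omega$-sequences of ordinals.
\end{enumerate}
\end{Lemma}

\begin{proof}
We prove both parts by induction on $\beta$. For each $\beta$, part (2) follows from part (1). Indeed, given a condition $p$ and a name for an $\omega$-sequence of ordinals, take a free $Y$ containing both and $\beta$, and a $Y$-generic $g$ with $p\in g$. Then $m_\beta\le p$ decides the whole sequence.

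In (1), the inequality $\pi_\alpha(m_\beta)\le m_\alpha$ is trivial, so we prove the converse. The case $\beta=0$ is clear.

\medskip\noindent\emph{Successor case.} Let $\beta=\nu+1$. By induction it suffices to show $m_\nu\le\pi_\nu(m_\beta)$. So let $G_\nu$ be generic with $m_\nu\in G_\nu$. Then $G_\nu\cap Y=g_\nu$, and $Y'=Y[G_\nu]$ is a model in $V[G_\nu]$ with the same ordinals as $Y$. The filter $g$ induces a $Y'$-generic filter $h$ on $\Q_\nu$, and $h$ selects a summand $\Q(E)\in Y'$, where $E\subset[Z]^\omega$. We check that $Y'\cap Z\in E$.

For the collapse there is nothing to check.

If $E=E_{S,\gamma_\nu}$, then $\gamma_\nu\in Y\cap D$. So $\otp(Y'\cap\gamma_\nu)\notin T$, and $Y'\cap\gamma_\nu\in E$.

If $E=E_{A,U,Z_\nu}$, we may take $A,U\in Y'$ by elementarity, and it suffices to see that $\xi_Y\notin U$. If $U=\omega_1\setminus R$, this holds because $\xi_Y\in R$. Otherwise, again by elementarity, $U=T_\gamma$ where $\gamma=\gamma_\mu$ for some odd $\mu\in Y\cap\nu$. The generic filtration $(x_\xi:\xi<\omega_1)$ of $\gamma$ belongs to $Y'$, so $x_{\xi_Y}=Y\cap\gamma$. The order type of this set is not in $T$, so $\xi_Y\notin T_\gamma$.

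By Lemma~\ref{chains}(1), $h$ has a lower bound in $\Q_\nu$. This bound lies below $b/G_\nu$ for every $b\in g$. The quotient map preserves infima of ground model sets, so $m_\beta/G_\nu\neq0$. As $G_\nu\ni m_\nu$ was arbitrary, $m_\nu\le\pi_\nu(m_\beta)$.

\medskip\noindent\emph{Limit case.} Let $\beta^*=\sup(Y\cap\beta)$, an ordinal of cofinality $\omega$. By induction, the elements $m_\alpha$ for $\alpha\in Y\cap\beta$ are nonzero and project onto one another. So they generate a thread $f$ of length $\beta^*$, and $f\in\B_{\beta^*}\subset\B_\beta$. Since $\pi_\alpha(f)=m_\alpha$ for $\alpha\in Y\cap\beta$, it suffices to show that $f\le b$ for each $b\in g$.

Suppose first that $\cf(\beta)=\omega$, so that $\beta^*=\beta$. By genericity, $b$ lies above a thread $f'\in g$. For $\alpha\in Y\cap\beta$ we have $f'(\alpha)\in g_\alpha$, so $f(\alpha)=m_\alpha\le f'(\alpha)$. These $\alpha$ are cofinal in $\beta$, and hence $f\le f'\le b$.

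Suppose next that $\cf(\beta)>\omega$. By (2) below $\beta$, no condition in an earlier algebra forces $\cf(\beta)=\omega$. Hence $\bigcup_{\alpha<\beta}\B_\alpha$ is dense in $\B_\beta$. By genericity, $b$ lies above some $b'\in g_\alpha$ with $\alpha\in Y\cap\beta$, and then $f\le m_\alpha\le b'\le b$.
\end{proof}

As the proof shows, we take direct limits at all stages of uncountable cofinality. Let $\kappa\le\delta$ be inaccessible with $\B_\alpha\in V_\kappa$ for all $\alpha<\kappa$. By the usual $\Delta$-system argument \cite[Theorem 16.30]{J}, $\B_\kappa$ has the $\kappa$-c.c. Therefore
\[
\B_\kappa=\bigcup_{\alpha<\kappa}\B_\alpha\subset V_\kappa.
\]

From now on $G$ is generic for $\B_\delta$. Every subset of $\omega_1$ in $V[G]$ has the form
\[
\tau^G=\{\xi:\tau(\xi)\in G\}
\]
for some $\alpha<\delta$ and some $\tau:\omega_1\to\B_\alpha$ in $V$. We call such a function $\tau$ a \emph{nice name}.

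All cardinals between $\omega_1$ and $\delta$ are collapsed, so $2^{\aleph_1}=\aleph_2=\delta$ in $V[G]$. The ground model satisfies $\CH$, since it has a $\diamondsuit$-sequence, and no reals are added. This proves item (1) of Theorem~\ref{general}.

\subsection{The definability of $\NS$}

\begin{Lemma}\label{sound}
In $V[G]$, the set $T_\gamma$ is stationary for every $\gamma\in[\omega_1,\omega_2)$.
\end{Lemma}

\begin{proof}
For $\gamma\in D$ this follows from Lemmas~\ref{coding} and~\ref{tails}.

Let $\gamma\notin D$. Fix a condition $p$, a name $\dot C$ for a club, and a name $(\dot x_\xi:\xi<\omega_1)$ for a filtration of $\gamma$. Apply universality with $\lambda=\delta$ and $c=\{\gamma\}$. Since $c\cap D=\emptyset$, we obtain a free model $Y$ which contains $\gamma$, $p$ and these names, and satisfies $\otp(Y\cap\gamma)\in T$.

Let $g$ be a $Y$-generic filter on $\B_\delta$ with $p\in g$. By Lemma~\ref{complete}, $\bigwedge g$ is a condition below $p$. It forces $\xi_Y\in\dot C$ and $\dot x_{\xi_Y}=Y\cap\gamma$, and hence $\xi_Y\in\dot C\cap T_\gamma$.
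\end{proof}

\begin{Lemma}\label{dense}
Let $S$ be stationary in $V[G]$. Then there is an odd $\alpha<\delta$ such that $S\in V[G_\alpha]$ and $G$ selects the summand $\Q(E_{S,\gamma_\alpha})$ at stage $\alpha$. In particular $T_{\gamma_\alpha}\setminus S$ is nonstationary.
\end{Lemma}

\begin{proof}
Let $p$ force that the nice name $\tau$ denotes a stationary set. Choose an odd $\alpha$ such that $\B_\alpha$ contains $p$ and the range of $\tau$. Stationarity is downward absolute, so $p$ forces $\tau$ to be stationary in $V[\dot G_\alpha]$. Hence $p$ has an extension in $\B_{\alpha+1}$ which selects the corresponding summand. The lemma follows by density.
\end{proof}

Let $\Psi(S)$ be the following statement.
\begin{quote}
There are an ordinal $\gamma\ge\omega_1$, a filtration $(x_\xi:\xi<\omega_1)$ of $\gamma$ and a club $C\subset\omega_1$ such that, for all $\xi\in C$, if $\otp(x_\xi)\in T$ then $\xi\in S$.
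\end{quote}
This is $\Sigma_1$ over $H(\omega_2)$ in the parameters $\omega_1$ and $T$, hence also in $\omega_1$ and $\vec a$.

In $V[G]$, every stationary set satisfies $\Psi$ by Lemma~\ref{dense}, and every set satisfying $\Psi$ is stationary by Lemma~\ref{sound}. Nonstationarity is always $\Sigma_1(\omega_1)$. This proves item (3).

The same sets $T_\gamma$ give the wellorder. For $i<\omega_1$ let
\[
R_i=\{\xi\in R:a_\xi=\{i\}\}.
\]
These sets are pairwise disjoint. They are stationary in $V$, and so in $V[G]$. For $\gamma\in[\omega_1,\omega_2)$ define in $V[G]$
\[
A_\gamma=\{i<\omega_1:T_\gamma\cap R_i\text{ is stationary}\}.
\]

\begin{Lemma}\label{wo}
In $V[G]$, every nonempty $A\subset\omega_1$ equals $A_\gamma$ for some $\gamma$. Consequently $P(\omega_1)$ has a good $\Sigma_1(\omega_1,\vec a)$ wellorder.
\end{Lemma}

\begin{proof}
Apply Lemma~\ref{dense} to $S=\bigcup_{i\in A}R_i$, and let $\gamma=\gamma_\alpha$ for the resulting $\alpha$. For $i\notin A$, the set $T_\gamma\cap R_i$ is contained in $T_\gamma\setminus S$, so it is nonstationary. For $i\in A$ it is stationary by Lemmas~\ref{coding} and~\ref{tails}. Hence $A=A_\gamma$.

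Over $H(\omega_2)$, the $\Sigma_1$ relations are closed under bounded quantification. Since $\NS$ is $\Delta_1(\omega_1,\vec a)$, the function $\gamma\mapsto A_\gamma$ is therefore $\Sigma_1(\omega_1,\vec a)$, and so is the function $\gamma\mapsto\{A_\beta:\omega_1\le\beta<\gamma\}$.

Order $P(\omega_1)$ by putting $\emptyset$ first and listing the other sets by their least index $\gamma$. The nonempty proper initial segments of this wellorder are exactly the sets $\{\emptyset\}\cup\{A_\beta:\omega_1\le\beta<\gamma\}$ for $\gamma\in[\omega_1,\omega_2)$.
\end{proof}

\subsection{Saturation}

It remains to prove item (2). By Lemmas~\ref{sound} and~\ref{dense}, each stationary set contains, modulo $\NS$, one of the stationary sets $T_\gamma$ with $\gamma\in D$. So the next lemma suffices. Its proof is Shelah's argument, adapted to our lottery sums.

\begin{Lemma}\label{sat}
Let $U$ be $\omega_1\setminus R$, or $T_\gamma$ for some $\gamma\in D$. Then $\NS\res U$ is saturated in $V[G]$.
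\end{Lemma}

\begin{proof}
Fix $\alpha_0<\delta$ such that $U$ has a $\B_{\alpha_0}$-name and is one of the sets below which we may seal at every even stage above $\alpha_0$. Suppose that $p$ forces $\dot A$ to be a maximal antichain of stationary subsets of $U$. Let $\mathcal A$ be the set of pairs $(\tau,b)$ such that $\tau$ is a nice name, $b\in\B_\delta$, and $b\Vdash\tau\in\dot A$. Let $\mathcal Z\subset V_\delta$ code $\mathcal A$ and the sequence $(\B_\alpha:\alpha<\delta)$.

By Fact~\ref{woodin} there is a $\mathcal Z$-strong $\kappa>\alpha_0$ such that $p\in V_\kappa$, $\B_\alpha\in V_\kappa$ for all $\alpha<\kappa$, and
\[
\B_\delta\cap V_\kappa=\bigcup_{\alpha<\kappa}\B_\alpha=\B_\kappa.
\]
In $V[G_\kappa]$ put
\[
A_*=\{\tau^{G_\kappa}:(\tau,b)\in\mathcal A\cap V_\kappa\text{ for some }b\in G_\kappa\}.
\]
This is forced to be a subset of $\dot A$.

\begin{Claim*}
The condition $p$ forces in $\B_\kappa$ that $(A_*,U)$ is sealable.
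\end{Claim*}

Granting the claim, extend $p$ to a condition which selects $\Q(E_{A_*,U,Z_\kappa})$ at stage $\kappa$. By Lemma~\ref{sealing}, this condition forces that $|A_*|\le\aleph_1$ and that each member of $\dot A$ has stationary intersection with a member of $A_*$. As $\dot A$ is an antichain containing $A_*$, it is forced to equal $A_*$. The lemma follows by density.

\medskip\noindent\emph{Proof of the claim.} Suppose that it fails. Then there is a generic $G\ni p$ such that $(A_*,U)$ is not sealable in $V[G_\kappa]$, and $G$ selects the collapse at stage $\kappa$.

In $V[G_\kappa]$, let $F=F_{A_*}$, and let $\mathcal B\subset[\omega_1\cup F]^\omega$ be the stationary set of bad sets. Note that $\omega_1\cup F\subset Z_\kappa$. Let $(x_\xi:\xi<\omega_1)$ be the filtration of $Z_\kappa$ added at stage $\kappa$, and put
\[
S_0=\{\xi: x_\xi\cap\omega_1=\xi\ \text{ and }\ x_\xi\cap(\omega_1\cup F)\in\mathcal B\}.
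\]
Then $S_0\subset U$. The collapse is $\sigma$-closed, so it preserves the stationarity of $\mathcal B$. Hence $S_0$ is stationary in $V[G_{\kappa+1}]$, and by Lemma~\ref{tails} also in $V[G]$.

By maximality there is $S\in\dot A^G$ such that $S\cap S_0$ is stationary. Choose $\alpha\in(\kappa,\delta)$ and $(\tau,b)\in\mathcal A$ with $\tau:\omega_1\to\B_\alpha$, $b\in G_\alpha$ and $S=\tau^G$.

Let $\lambda<\delta$ be an inaccessible cardinal above the ranks of $\B_\alpha$ and $(\tau,b)$, and let $j:V\to M$ be as in Fact~\ref{woodin}. Then the $\alpha$-th algebra of the image iteration is $\B_\alpha$, and $(\tau,b)\in j(\mathcal A\cap V_\kappa)$. By elementarity and Lemma~\ref{tails}, the quotient $j(\B_\kappa)/G_\alpha$ is semiproper in $M[G_\alpha]$.

Fix a set $\mathcal N\in V$ of $\B_\kappa$-names which contains a name for each element of $F$. Let $W=H(\chi)^M$, where $\chi$ is regular in $M$ and sufficiently large. In $V[G_\alpha]$, choose a countable $N\prec H(\theta)^{V[G_\alpha]}$ such that
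\[
\xi:=N\cap\omega_1\in S\cap S_0
\]
and $N$ contains
\[
W,\quad \B_\alpha,\quad G_\alpha,\quad G_\kappa,\quad j(\B_\kappa),\quad \tau,\quad \mathcal N,\quad j\res\mathcal N,\quad (x_\eta:\eta<\omega_1).
\]
The set $N\cap W$ is a countable elementary submodel of $W$. It belongs to $V$ by Lemma~\ref{complete}, and hence to $M$. So $Y=(N\cap W)[G_\alpha]$ belongs to $M[G_\alpha]$ and is elementary in $H(\chi)^{M[G_\alpha]}$. As $Y\subset N$, we have $Y\cap\omega_1=\xi$. Also $S\in Y$.

Choose in $M[G_\alpha]$ a condition $q\in j(\B_\kappa)/G_\alpha$ which is semigeneric for $Y$. Force below $q$ over $V[G_\alpha]$. This gives an $M$-generic filter $G^*\subset j(\B_\kappa)$ with $G^*\cap\B_\alpha=G_\alpha$. Since $j$ is the identity on $\B_\kappa$, it lifts to
\[
j:V[G_\kappa]\to M[G^*].
\]
We have $j(U)=U$. Moreover $S\in j(A_*)$, because $(\tau,b)\in j(\mathcal A\cap V_\kappa)$ and $b\in G^*$.

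Let $x=x_\xi\cap(\omega_1\cup F)$. Then $x\in\mathcal B$, since $\xi\in S_0$, and $x\subset N$. As $x$ is countable in $V[G_\kappa]$,
\[
j(x)=j[x]=\xi\cup\{j(f):f\in x\cap F\}.
\]
Each $f\in x\cap F$ has a name $\dot f\in\mathcal N\cap N$, and $j(\dot f)\in N\cap W$. So the countable ordinal $j(f)(S)$ has a $j(\B_\kappa)/G_\alpha$-name in $Y$. By the semigenericity of $q$ we get $j(f)(S)<\xi$.

Since also $\xi\in S\in j(A_*)$, the set $j(x)$ is not bad for $(j(A_*),U)$ in $M[G^*]$. But $x$ is bad for $(A_*,U)$ in $V[G_\kappa]$. This contradicts the elementarity of $j$, and proves the claim.
\end{proof}

The proof of Theorem~\ref{general} is complete.

We note that $\NS$ itself is not saturated in $V[G]$. If it were, then by Lemma~\ref{dense} there would be an $\alpha<\delta$ such that the sets $T_\gamma$ with $\gamma\in D\cap\alpha$ are predense. So for some bijection $e:\omega_1\to D\cap\alpha$, the diagonal union of the sets $T_{e(i)}$ would contain a club. Let $p$ force this, and take a free $Y$ containing $p$, $\alpha$ and names for these objects. If $g\ni p$ is $Y$-generic, then $\bigwedge g$ forces $\xi_Y\in T_\gamma$ for some $\gamma\in Y\cap D$. This contradicts the freeness of $Y$.

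\section{Forcing over $M_1$}

\subsection{Eliminating the parameter}

We use the following facts about $M_1$. The first is from \cite{St}, and the other two are proved in the section ``Forcing over $M_1$'' of \cite{Ho}.

\begin{Fact}\label{m1}
\begin{enumerate}
\item $M_1$ satisfies $\GCH$, has a Woodin cardinal, and has a $\Delta^1_3$ wellorder of its reals.
\item There is a $\diamondsuit$-sequence of $M_1$ which is definable over $M_1|\omega_1$ without parameters.
\item In every $\omega_1$-preserving forcing extension of $M_1$, the singleton $\{M_1|\omega_1\}$ is $\Sigma_1(\omega_1)$-definable.
\end{enumerate}
\end{Fact}

\begin{thm}\label{main}
Suppose that $M_1$ exists. Then $M_1$ has a stationary set preserving forcing extension with no new $\omega$-sequences of ordinals in which $\GCH$ holds, $\NS$ is densely saturated and $\Delta_1(\omega_1)$-definable, $P(\omega_1)$ has a good $\Sigma_1(\omega_1)$ wellorder, and the reals have a $\Delta^1_3$ wellorder.
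\end{thm}

\begin{proof}
Apply Theorem~\ref{general} inside $M_1$, with $R=\omega_1$ and with the sequence $\vec a$ of Fact~\ref{m1}(2). Let $M_1[G]$ be the extension. The forcing has size $\delta=\aleph_2^{M_1[G]}$ and the $\delta$-c.c., so $\GCH$ is preserved at and above $\delta$. Below $\delta$ it holds by Theorem~\ref{general}(1).

By Fact~\ref{m1}(2) and (3), the singleton $\{\vec a\}$ is $\Sigma_1(\omega_1)$-definable in $M_1[G]$. By Levy absoluteness, the same definition works over $H(\omega_2)$. So $\vec a$ can be removed from the $\Sigma_1$ formulas in Theorem~\ref{general}(3) and (4) by one more existential quantifier.

Finally, $M_1[G]$ has the same reals as $M_1$, and hence the same projective sets. So the wellorder of Fact~\ref{m1}(1) is a $\Delta^1_3$ wellorder of all the reals of $M_1[G]$.
\end{proof}

Some restriction on the ground model is needed here. By \cite{LSS}, $\NS$ is not $\Delta_1(\omega_1)$-definable if there is a measurable cardinal above a Woodin cardinal.

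\subsection{The gap to full saturation}

Woodin \cite[Chapter 11]{W} asks whether a countable transitive model of $\ZFC$ in which $\NS$ is saturated can be an element of one of its own iterates. An \emph{iterate} is here the transitive last model of an iteration by generic ultrapowers via $P(\omega_1)/\NS$, with direct limits at limit stages. We observe that this question is, up to the existence of set models, the problem of $\CH$ and saturation. The second half of the proposition is implicit in \cite[Chapter 3]{W}.

\begin{Proposition}\label{selfabs}
\begin{enumerate}
\item Let $M$ be a countable transitive model of ``$\ZFC+\NS$ is saturated'', and let $M^*$ be an iterate of $M$ with $M\in M^*$. Then $M\models\CH$.
\item Suppose that $\CH$ holds, $\NS$ is saturated, and $V_\lambda\models\ZFC$ for some $\lambda$. Then there are such models $M$ and $M^*$.
\end{enumerate}
\end{Proposition}

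\begin{proof}
(1) Let $j:M\to M^*$ be the iteration map. The iteration is nontrivial, since $M\in M^*$. By saturation its first step sends $\omega_1^M$ to $\omega_2^M$, so $\omega_2^M\le\omega_1^{M^*}$.

In each model of the iteration, every function from $\omega_1$ to $\omega_2$ is bounded. So by induction on the length of the iteration, $j[\omega_2^M]$ is cofinal in $\omega_2^{M^*}$.

Suppose that $\CH$ fails in $M$, and let $F\in M$ be an injection of $\omega_2^M$ into the reals. Then $F\in M^*$. Since $j$ fixes reals, $j(F)(j(\alpha))=F(\alpha)$ for all $\alpha<\omega_2^M$. Therefore
\[
j\res\omega_2^M=j(F)^{-1}\circ F\in M^*.
\]
This contradicts the regularity of $\omega_2^{M^*}$ in $M^*$.

(2) Let $X_0\prec V_\lambda$ be countable. Put
\[
X_{\eta+1}=\{f(X_\eta\cap\omega_1):f\in X_\eta\text{ is a function on }\omega_1\},
\]
and take unions at limits. Let $M_\eta$ be the transitive collapse of $X_\eta$.

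By saturation, the diagonal union of any maximal antichain in $X_\eta$ contains a club which belongs to $X_\eta$. So $\{S\in X_\eta:X_\eta\cap\omega_1\in S\}$ meets every maximal antichain in $X_\eta$. Thus the models $M_\eta$ form an iteration of $M_0$.

By $\CH$, the model $X_0$ contains an enumeration of $H(\omega_1)$ in order type $\omega_1$. Since $\omega_1\subset\bigcup_{\eta<\omega_1}X_\eta$, we get $M_0\in X_\eta$ for some $\eta<\omega_1$. The collapse fixes hereditarily countable sets, so $M_0\in M_\eta$.
\end{proof}

Two questions remain.

\begin{Question}
Does $M_1$ have a forcing extension with no new reals in which $\NS$ is fully saturated? Can $\NS$ be $\Delta_1(\omega_1)$-definable there as well?
\end{Question}

\begin{Question}
Is the conclusion of Theorem~\ref{main} consistent with every function from $\omega_1$ to $\omega_1$ being bounded on a club by a canonical function?
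\end{Question}

\end{document}
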